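\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\Si}{\Sigma}
\newcommand{\p}{\partial}
\newcommand{\Ao}{\mathring A}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quasi-local mass along nearly round surfaces]{An elementary proof of the limits of quasi-local mass along nearly round surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
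We give a short proof of the theorem of Shi, Wang and Wu that the Brown--York mass and the Hawking mass of nearly round surfaces in an asymptotically flat $3$-manifold converge to the ADM mass. The elliptic estimates for the isometric embedding used before are replaced by an elementary inequality, which bounds the total mean curvature of a convex surface in terms of its area and its Gauss curvature.
\end{abstract}

\maketitle

\section{Introduction}

The total mass of an isolated gravitating system is read off from the metric near infinity. We work in the setting of \cite{SWW}, with all metrics and surfaces smooth and with repeated indices summed.

\begin{defi}
A complete $3$-manifold $(M,g)$ is \emph{asymptotically flat} (AF) of order $\tau\in(\frac12,1]$ if the complement of a compact set is identified with the exterior of a ball in $\R^3$, on which $g_{ij}=\delta_{ij}+\sigma_{ij}$ and
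\begin{equation}\label{af}
|\sigma|+|x|\,|\p\sigma|+|x|^2|\p\p\sigma|=O(|x|^{-\tau}).
\end{equation}
As in \cite{SWW}, the scalar curvature $\Scal$ is required to be integrable.
\end{defi}

\begin{defi}
The \emph{ADM mass} \cite{ADM} of such a manifold is
\[
m_{ADM}(M)=\lim_{t\to\infty}\frac1{16\pi}\int_{|x|=t}(\sigma_{ij,i}-\sigma_{ii,j})\,\hat\nu^j\,d\hat\mu ,
\]
where $\hat\nu$ and $d\hat\mu$ are the Euclidean outward unit normal and area element.
\end{defi}

This number does not depend on the chart \cite{Ba}. Shi, Wang and Wu showed how to recover it from surfaces that are themselves described without a chart. For a closed surface in $(M,g)$, write $\nu$, $d\mu$ and $K$ for the outward unit normal, the area element and the Gauss curvature. Write $A$ for the shape operator $Y\mapsto\nabla_Y\nu$, $H$ for its trace and $\Ao$ for its trace-free part. The \emph{area radius} $R$ is defined by $\Area=4\pi R^2$.

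\begin{defi}\label{nr}
Let $\{\Si_r\}$ be embedded spheres enclosing the compact part of $M$, where $r=\min_{\Si_r}d\to\infty$ and $d$ is the distance to a fixed point. They are \emph{nearly round} if, for a constant $C$ independent of $r$,
\begin{enumerate}
\item $|\Ao|+r|\nabla\Ao|\le Cr^{-1-\tau}$,
\item $\max_{\Si_r}d\le Cr+C$,
\item $\diam(\Si_r)\le Cr$,
\item $\Area(\Si_r)\le Cr^2$.
\end{enumerate}
Norms, derivatives, diameter and area refer to the induced metric.
\end{defi}

\begin{rema}
That $\Si_r$ encloses the compact part is tacit in \cite{SWW}, where it is used in the proof of Lemma 2.4. It cannot be left out; see Remark \ref{outside}. We shall not need conditions (2) and (4).
\end{rema}

By the solution of the Weyl problem \cite{Ni,Po}, a smooth metric on the $2$-sphere with $K>0$ has a smooth isometric embedding in $\R^3$, unique up to isometries of $\R^3$. Let $H_0$ be the mean curvature of the image with respect to its outward normal.

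\begin{defi}
The \emph{Brown--York mass} \cite{BY} of a sphere $\Si$ with $K>0$ and the \emph{Hawking mass} \cite{Ha} of a closed surface $\Si$ are
\[
m_{BY}(\Si)=\frac1{8\pi}\int_\Si(H_0-H)\,d\mu,\qquad
m_H(\Si)=\frac{R}{32\pi}\Big(16\pi-\int_\Si H^2\,d\mu\Big).
\]
\end{defi}

We prove the two main theorems of \cite{SWW}.

\begin{theo}\label{tBY}
If $\{\Si_r\}$ is a nearly round family in an AF manifold $(M,g)$, then $K>0$ on $\Si_r$ for large $r$, and
\[
\lim_{r\to\infty}m_{BY}(\Si_r)=m_{ADM}(M).
\]
\end{theo}

\begin{theo}\label{tH}
Under the same hypotheses,
\[
\lim_{r\to\infty}m_{H}(\Si_r)=m_{ADM}(M).
\]
\end{theo}

The hard term is $\int H_0\,d\mu$, because $H_0$ depends on the induced metric nonlocally. For coordinate spheres, Fan, Shi and Tam \cite{FST} handled it with Nirenberg's perturbation estimate for the embedding and the Minkowski formulae. To reach nearly round surfaces, \cite{SWW} adds uniformization, a compactness argument and Schauder estimates, together with a pointwise expansion of $H$. Miao, Tam and Xie \cite{MTX}, whose proof is the closest to ours, removed the expansion of $H$ by using the formula for the mass in terms of the Einstein tensor. In dimension three, however, they still take the estimate of the embedding from \cite{SWW}. Hirsch, Miao and Tsang \cite{HMT} treat more general convex surfaces by harmonic functions, assuming decay of four derivatives of the metric.

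The new step here is Proposition \ref{convex}, which bounds $\int H_0\,d\mu$ directly, for every surface in $\R^3$ with $K>0$. With it, the Weyl problem serves only to define $H_0$. We never compare the embedding with a round sphere, and we need no bound on derivatives of $K$. Theorem \ref{tBY} then follows from Theorem \ref{tH} by completing a square. For Theorem \ref{tH} we follow the route of \cite{MTX}, in a shortened form that includes a proof of the mass formula.

Section 2 contains two lemmas on nearly round surfaces. Section 3 proves the inequality for convex surfaces, and Section 4 deduces the theorems.

\section{Shape and curvature of nearly round surfaces}

From now on $r$ is large, and constants do not depend on $r$. We regard $\Si_r$ as the boundary of a bounded domain $\Omega_r\subset\R^3$, and vectors along $\Si_r$ as $\R^3$-valued functions. Let $G=\Ric-\frac12\Scal\, g$. Since $|x|\ge r/C$ on $\Si_r$, \eqref{af} shows that there the Christoffel symbols $\Gamma$ are $O(r^{-1-\tau})$, the curvature of $g$ is $O(r^{-2-\tau})$, and
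\begin{equation}\label{compare}
\nu=\hat\nu+O(r^{-\tau}),\qquad d\hat\mu=(1+O(r^{-\tau}))\,d\mu .
\end{equation}
The Gauss equation reads
\begin{equation}\label{gauss}
K+G(\nu,\nu)=\det A=\tfrac14H^2-\tfrac12|\Ao|^2 .
\end{equation}

Estimates like those of the first lemma appear in \cite{HY,SWW,MTX}, as does the idea of locating a center by integrating the Weingarten equation. Applying that idea to $\nu$ rather than $\hat\nu$ spares us a comparison of the two second fundamental forms.

\begin{lemm}\label{shape}
We have $R\le Cr$, and there is a point $a=a_r\in\R^3$ such that on $\Si_r$
\[
RH=2+O(r^{-\tau}),\qquad R^2K=1+O(r^{-\tau}),\qquad \frac{x-a}{R}=\nu+O(r^{-\tau}).
\]
\end{lemm}

\begin{proof}
The traced Codazzi equation and condition (1) give
\[
\tfrac12\,dH=\dv\Ao-\Ric(\nu,\cdot)=O(r^{-2-\tau}).
\]
By (3), $H$ oscillates by $O(r^{-1-\tau})$. So, by (1) again, there is a constant $\lambda=\lambda_r$ with
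\begin{equation}\label{umbilic}
A=\lambda I+O(r^{-1-\tau}).
\end{equation}
The derivative of the $\R^3$-valued function $\nu-\lambda x$ along a unit tangent vector $Y$ is $AY-\Gamma(Y,\nu)-\lambda Y=O(r^{-1-\tau})$. Hence (3) gives a constant vector $b$ with
\begin{equation}\label{normal}
\nu=\lambda x+b+O(r^{-\tau}).
\end{equation}
At points of $\Si_r$ where $x^1$ is largest and smallest, $\hat\nu$ equals $(1,0,0)$ and $(-1,0,0)$ respectively. Subtracting \eqref{normal} at these points and using \eqref{compare}, we find
\[
\lambda\,(\max x^1-\min x^1)=2+O(r^{-\tau}).
\]
The difference in parentheses is at most $Cr$ by (3), so $\lambda\ge (Cr)^{-1}$. Now \eqref{umbilic} and \eqref{gauss} yield
\[
H=2\lambda(1+O(r^{-\tau})),\qquad K=\lambda^2(1+O(r^{-\tau})),
\]
and the Gauss--Bonnet formula gives $\lambda R=1+O(r^{-\tau})$. All the assertions follow, with $a=-b/\lambda$.
\end{proof}

The second lemma is a version of the Ashtekar--Hansen formula \cite{AH} for the mass; see \cite{MT,He}. Deriving it from the Bianchi identity is the idea of Herzlich's proof \cite{He}. We use the linearized identity, which allows the origin to be placed at $a$ at no cost.

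\begin{lemm}\label{flux}
$\displaystyle \lim_{r\to\infty}\frac{R}{8\pi}\int_{\Si_r}G(\nu,\nu)\,d\mu=-m_{ADM}(M)$.
\end{lemm}

\begin{proof}
After cutting $\sigma$ off in a bounded set, we may regard it as a smooth symmetric tensor on $\R^3$. Put
\begin{align*}
s&=\sigma_{ij,ij}-\sigma_{ii,jj},\\
E_{ij}&=\tfrac12\big(\sigma_{ki,kj}+\sigma_{kj,ki}-\sigma_{ij,kk}-\sigma_{kk,ij}-s\,\delta_{ij}\big).
\end{align*}
These are the parts of $\Scal$ and $G_{ij}$ that are linear in $\sigma$, so \eqref{af} gives
\begin{equation}\label{linear}
s=\Scal+O(|x|^{-2-2\tau}),\qquad E_{ij}=G_{ij}+O(|x|^{-2-2\tau}).
\end{equation}
In particular $s\in L^1(\R^3)$, since $2+2\tau>3$. As $s=\p_j(\sigma_{ij,i}-\sigma_{ii,j})$, the divergence theorem shows that $\int_{\R^3}s\,dx=16\pi\, m_{ADM}(M)$.

From the definition, $E_{ij,j}=0$ and $E_{ii}=-s/2$. Thus $\p_j\big(E_{ij}(x-a)^i\big)=-s/2$, and
\begin{equation}\label{parts}
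\begin{split}
-\frac12\int_{\Omega_r}s\,dx&=\int_{\Si_r}E_{ij}\,(x-a)^i\,\hat\nu^j\,d\hat\mu\\
&=R\int_{\Si_r}\big(G(\nu,\nu)+O(r^{-2-2\tau})\big)\,d\mu .
\end{split}
\end{equation}
The second equality uses Lemma \ref{shape}, \eqref{compare}, \eqref{linear} and $G=O(r^{-2-\tau})$. The total error is $O(R^3r^{-2-2\tau})=O(r^{1-2\tau})$, which tends to zero. Since $\Omega_r$ contains the ball $\{|x|<r/C\}$, the left side tends to $-8\pi\, m_{ADM}(M)$.
\end{proof}

\section{Total mean curvature of the isometric embedding}

In the next proposition, the right-hand inequality is Minkowski's, with its classical proof by spherical harmonics (see \cite{Gr}). We need the left-hand one. It comes from combining that proof with the inequality $H_0\ge2\sqrt K$, which is used in the same way in the integral proof of Liebmann's theorem (see \cite{MR}). A reverse Minkowski inequality involving the trace-free second fundamental form is given in \cite{KPW}. For our purpose the error must be intrinsic.

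\begin{prop}\label{convex}
Let $S\subset\R^3$ be a closed connected surface with Gauss curvature $K>0$, mean curvature $H_0$ and area $4\pi R^2$. Set
\[
\varepsilon=\frac1{4\pi}\int_S\Big(\sqrt K-\frac1R\Big)^2d\mu .
\]
Then
\[
(1-2\varepsilon)\int_SH_0\,d\mu\ \le\ 8\pi R\ \le\ \int_SH_0\,d\mu .
\]
\end{prop}

\begin{proof}
By scaling, assume $R=1$. By Hadamard's theorem (see \cite{MR}), $S$ bounds a convex body and its Gauss map $n:S\to\Sph$ is a diffeomorphism. We use $n$ to regard functions on $S$ as functions on $\Sph$. Let $\nabla$ and $\Delta$ be the operators of the unit sphere, and let
\[
\av f=\frac1{4\pi}\int_SfK\,d\mu
\]
be the mean of $f$ over $\Sph$.

Let $X$ be the position vector of $S$ and $h=X\cdot n$ the support function. Since $n\cdot dX=0$, we have $X=\nabla h+hn$. Therefore $dX=\nabla^2h+hI$, and this is the inverse of the shape operator. Taking the trace,
\begin{equation}\label{trace}
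\Delta h+2h=H_0/K .
\end{equation}
The tangential part of $X$ has divergence $2-hH_0$ on $S$, so $\int_ShH_0\,d\mu=8\pi$. Consequently
\begin{equation}\label{mink}
w:=\frac1{8\pi}\int_SH_0\,d\mu=\av h,\qquad \av{h(\Delta h+2h)}=2 .
\end{equation}
We must show that $(1-2\varepsilon)w\le1\le w$.

Translate $S$ so that $\av X=0$. The origin is then an average of points of $S$, so it lies in the convex body, and $h\ge0$. Moreover, since $\Delta n^i=-2n^i$,
\[
0=\av{X^i}=\av{\nabla h\cdot\nabla n^i+hn^i}=3\av{hn^i}.
\]
Thus $u=h-w$ is orthogonal to the spherical harmonics of degrees $0$ and $1$. The remaining eigenvalues of $-\Delta$ are at least $6$, so \eqref{mink} gives
\[
2=2w^2+\av{u(\Delta u+2u)}\le2w^2-4\av{u^2}.
\]
Hence $w\ge1$, and
\begin{equation}\label{variance}
\av{u^2}\le\tfrac12(w^2-1)\le w(w-1).
\end{equation}

Now put $q=K^{-1/2}$. Then $\av{q^2}=1$ and $\av{(q-1)^2}=\varepsilon$, so $\av q=1-\varepsilon/2$. As $H_0\ge2\sqrt K$, \eqref{trace} gives $\Delta h+2h\ge2q$. Multiply by $h\ge0$ and use \eqref{mink}, Young's inequality and \eqref{variance} in turn:
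\begin{align*}
1\ge\av{hq}&=w\av q+\av{u(q-1)}\\
&\ge w\Big(1-\frac\varepsilon2\Big)-\frac{w\varepsilon}2-\frac{\av{u^2}}{2w}
\ \ge\ w(1-\varepsilon)-\frac{w-1}2 .
\end{align*}
This rearranges to $(1-2\varepsilon)w\le1$.
\end{proof}

\begin{coro}\label{reference}
For a nearly round family, $K>0$ on $\Si_r$ for large $r$, and
\[
\frac1{8\pi}\int_{\Si_r}H_0\,d\mu=R+O(r^{1-2\tau}).
\]
\end{coro}

\begin{proof}
By Lemma \ref{shape}, $K>0$ and $\sqrt K-1/R=R^{-1}O(r^{-\tau})$. Proposition \ref{convex} therefore applies to the isometric image of $\Si_r$ in $\R^3$, with $\varepsilon=O(r^{-2\tau})$ and $R\le Cr$.
\end{proof}

\section{Limits of the Brown--York mass and the Hawking mass}

We first reduce Theorem \ref{tBY} to Theorem \ref{tH}, and then prove the latter.

\begin{proof}[Proof of Theorem \ref{tBY}]
Expanding the square and using $\Area(\Si_r)=4\pi R^2$, one checks the identity
\[
m_{BY}(\Si_r)-m_H(\Si_r)=\Big(\frac1{8\pi}\int_{\Si_r}H_0\,d\mu-R\Big)+\frac R{32\pi}\int_{\Si_r}\Big(H-\frac2R\Big)^2d\mu .
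\]
The first term on the right is $O(r^{1-2\tau})$ by Corollary \ref{reference}, and so is the second by Lemma \ref{shape}. Since $\tau>\frac12$, the claim follows from Theorem \ref{tH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tH}]
Integrating \eqref{gauss} and using $\int_{\Si_r}K\,d\mu=4\pi$, we get
\[
m_H(\Si_r)=-\frac R{8\pi}\int_{\Si_r}G(\nu,\nu)\,d\mu-\frac R{16\pi}\int_{\Si_r}|\Ao|^2\,d\mu .
\]
The first term tends to $m_{ADM}(M)$ by Lemma \ref{flux}. The second is $O(r^{1-2\tau})$ by condition (1) and $R\le Cr$.
\end{proof}

\begin{rema}\label{outside}
Only the last sentence of the proof of Lemma \ref{flux} uses that $\Si_r$ encloses the compact part of $M$. Without this assumption, \eqref{parts} and the two proofs above still show that both masses equal
\[
\frac1{16\pi}\int_{\Omega_r}s\,dx+O(r^{1-2\tau}).
\]
So along spheres that satisfy (1) and (3) but do not enclose the compact part, both masses tend to $0$. Such families exist. In the Schwarzschild metric $(1+\frac m{2|x|})^4\delta_{ij}$, the Euclidean spheres of radius $t$ centered at $(2t,0,0)$ are umbilic and satisfy (1)--(4).
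\end{rema}

\end{document}
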